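\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Selection of the variational speed, and its failure, for fronts of
hyperbolic reaction diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the initial value problem for $u_{tt}+\phi(u)u_t=u_{xx}+f(u)$ with
$\phi>0$. The variational principle of Benguria and Depassier gives the speed
$c_*$ of the travelling front, but says nothing about other solutions. We prove
that if $\phi+4(f/\phi)'\ge0$, front-like data spread at speed $c_*$ and steep
data converge to the front, in the pulled, pushed and bistable cases alike. We
also prove that positivity of $\phi$ alone is not enough: there are a smooth
bistable $f$ and a smooth positive $\phi$ with a time periodic front faster than
$c_*$. Hence the global stability theorem of Gallay and Joly does not extend to
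state dependent damping.
\end{abstract}
\maketitle

\section{Introduction}

The advance of a population or of a flame is commonly described by the parabolic
equation $u_t=u_{xx}+f(u)$, with $f(0)=f(1)=0$. Its travelling fronts matter
because they are selected. Front-like data move at the minimal front speed if $f$
is monostable, and at the unique one if $f$ is bistable \cite{KPP,AW,FM}.

If the individuals have finite velocity, or the flux has memory, one is led
instead to
\begin{equation}
u_{tt}+\phi(u)u_t=u_{xx}+f(u),\qquad \phi>0. \label{pde}
\end{equation}
Hadeler \cite{Had} reduced the fronts of Eq.~(\ref{pde}) to those of a parabolic
equation. Benguria and Depassier \cite{BD} showed that their minimal (or unique)
speed $c_*\in(0,1)$ is given by
\begin{equation}
\frac{c_*^2}{1-c_*^2}=\sup_g
\frac{2\int_0^1 g\big(\Phi(u)/\Phi(1)\big)f(u)\,du}
{\Phi(1)^2\int_0^1 g^2/|g'|\,du},\qquad \Phi(u)=\int_0^u\phi, \label{var}
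\end{equation}
where $g$ ranges over positive decreasing functions. (We use the normalization
derived in their Sec.~II; their introductory formula lacks one factor
$1/\Phi(1)$.) From this they obtained criteria for linear and nonlinear marginal
stability. Whether $c_*$ governs the initial value problem was left open.

Most of what is known about that question concerns constant $\phi$. A comparison
principle then holds if $\phi^2+4f'\ge0$, and Gallay and Raugel \cite{GR} used it
to prove stability of monostable fronts under large perturbations. For smooth
bistable $f$ with a coercive potential, Gallay and Joly \cite{GJ} proved that all
data close to $(u,u_t)=(1,0)$ at $-\infty$ and to $(0,0)$ at $+\infty$ converge
to the front, whatever the value of the constant $\phi$. Their proof rests on
Lyapunov functions with exponential weights, following Risler \cite{Ris}. For
variable $\phi$ there are existence theorems \cite{GK}, and local stability
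theorems for relaxation models \cite{BCN,LMPS1}. For every positive $\phi$,
Lattanzio \emph{et al.}\ \cite{LMPS2} gave a minimax formula for the bistable
speed and proved spectral stability. We know of no result on large data for
general $\phi(u)$. The weighted energies are then no longer monotone, and the
usual condition for comparison becomes $\phi^2+4f'\ge2\phi'(u_t\pm u_x)$, which
involves the solution.

In this work we give an explicit criterion under which Eq.~(\ref{var}) is the
speed of propagation, and we show that without some criterion it is not. Let $f$
and $\phi>0$ be $C^1$ on an interval $I=[u_-,u_+]\supseteq[0,1]$, with
$f(0)=f(1)=0$, $f'(1)<0$ and $f<0$ on $(1,u_+]$. We consider two cases.
\begin{itemize}
\item Monostable: $f>0$ on $(0,1)$. Here we take $u_-=0$ and put $a=0$.
\item Bistable: $f'(0)<0$, $f<0$ on $(0,a)$, $f>0$ on $[u_-,0)\cup(a,1)$, and
$\int_0^1f>0$.
\end{itemize}
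Let $U(x-c_*t)$ be the front, with $U(0)=1/2$, and define $P$ by $U'=-P(U)$. The
data $(u,u_t)=(u_0,u_1)$ are Lipschitz and bounded, respectively. We call them
\emph{front-like} if the three functions
\[
\Phi(u_0),\qquad \Phi(u_0)+2(u_1+u_0'),\qquad \Phi(u_0)+2(u_1-u_0')
\]
take values in $\Phi(I)$, have lower limits above $\Phi(a)$ as $x\to-\infty$, and
either vanish for large $x$ (monostable case) or have upper limits below
$\Phi(a)$ as $x\to+\infty$ (bistable case). No monotonicity and no closeness to
$U$ is required.

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that}
\begin{equation}
\phi+4\,(f/\phi)'\ge0\quad\text{on } I. \label{crit}
\end{equation}
\emph{(a) For front-like data the solution is global and, for every
$\varepsilon>0$,}
\[
\sup_{x\ge(c_*+\varepsilon)t}|u|\to0,\qquad
\sup_{x\le(c_*-\varepsilon)t}|u-1|\to0\qquad (t\to\infty).
\]
\emph{(b) Suppose instead that $0\le u_0\le1$, $u_0(-\infty)=1$,
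$u_0(+\infty)=0$, and that the data are steeper than the front, in the sense that}
\begin{equation}
|u_1-c_*P(u_0)|\le-u_0'-P(u_0). \label{steep}
\end{equation}
\emph{Then the solution is global and $\sup_x|u(x,t)-U(x-X(t))|\to0$ for some
$X(t)$ with $X(t)/t\to c_*$. For this part (\ref{crit}) is needed only on
$[0,1]$.}

\medskip
For example, (\ref{steep}) holds if $u_1=0$ and $-u_0'\ge\Phi(1)/2$ wherever
$0<u_0<1$. For constant $\phi$, (\ref{crit}) is the condition $\phi^2+4f'\ge0$,
and in the bistable case Ref.~\cite{GJ} shows that it can be dropped. For variable
$\phi$ it cannot.

\medskip\noindent\textbf{Theorem 2.} \emph{There are $f,\phi\in
C^\infty(\mathbb R)$ with the following properties. The function $f$ is bistable,
has exactly three zeros, all simple, and is linear on each side of a compact
subinterval of $(0,1)$. The function $\phi$ lies between two positive constants.
Equation (\ref{pde}) has a $C^2$ solution such that}
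\[
u(x+cT,t+T)=u(x,t)\quad\text{for some } T>0 \text{ and some } c\in(c_*,1),
\]
\emph{and $(u,u_x,u_t)$ tends exponentially to $(1,0,0)$ as $x-ct\to-\infty$ and
to $(0,0,0)$ as $x-ct\to+\infty$.}

\section{Speed of fronts}\label{sec:speed}

Write $\partial_\pm=\partial_t\pm\partial_x$. By a solution we mean a locally
Lipschitz function that satisfies Eq.~(\ref{pde}) in the sense of distributions.
Solutions are obtained, uniquely, by iteration along characteristics, and
relations involving their derivatives hold almost everywhere. A solution is
\emph{entire} if it is bounded and Lipschitz on the whole $(x,t)$ plane. Put
\[
N(u)=\Phi(u)+4f(u)/\phi(u),
\]
so that (\ref{crit}) reads $N'\ge0$. We assume this until Sec.~\ref{sec:fast}.

The slope $p(u)=-u_x$ of a decreasing wave of speed $c$ obeys
\begin{equation}
(1-c^2)pp'-c\phi p+f=0. \label{phase}
\end{equation}
Given a solution $p$ of Eq.~(\ref{phase}) and any solution $u$ of
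Eq.~(\ref{pde}), define
\begin{equation}
\mu=\partial_+u+(1-c)p(u),\qquad \nu=(1+c)p(u)-\partial_-u. \label{munu}
\end{equation}
Both vanish on the wave, and $\mu+\nu=2(u_x+p)$. They are a hyperbolic version of
the shape defect function of An, Henderson and Ryzhik \cite{AHR}, which
quantifies the notion of steepness of Ref.~\cite{KPP}. Since
$\partial_+\partial_-u=f-\frac12\phi(\partial_+u+\partial_-u)$, Eq.~(\ref{phase})
gives the linear system
\begin{equation}
\partial_-\mu=\tfrac12\phi\,(j_1\nu-\mu),\qquad
\partial_+\nu=\tfrac12\phi\,(j_2\mu-\nu), \label{lin}
\end{equation}
where $j_1=1-2(1-c)p'/\phi$ and $j_2=1+2(1+c)p'/\phi$ are evaluated at $u$. No
derivative of $\phi$ appears. If $j_1,j_2\ge0$, iteration along characteristics
shows that each of the conditions $\mu,\nu\ge0$ and $\mu,\nu\le0$ is preserved in
time.

Suppose that $p>0$ on $[0,1]$. Then $j_1,j_2>0$ on $[0,1]$. Indeed, at both end
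points $f=0$, so that $j_1=1/j_2=(1-c)/(1+c)$ there. Dividing Eq.~(\ref{phase})
by $\phi$ and differentiating, we find
\[
j_1'=\frac{N'-\phi j_1j_2}{2(1+c)p},\qquad
j_2'=-\frac{N'-\phi j_1j_2}{2(1-c)p}.
\]
As $N'\ge0$, the first equation carries the positivity of $j_1$ forward from
$u=0$, and the second carries that of $j_2$ backward from $u=1$.

We now approximate $P$ by such curves. For $0<c<c_*$ and $\eta>0$ let
$p_{c,\eta}$ be the solution of Eq.~(\ref{phase}) with $p(1)=\eta$. Put $\hat
p=\sqrt{1-c^2}\,p$ and $\hat c=c/\sqrt{1-c^2}$, and define $\hat P$ and $\hat
c_*$ likewise. Then $\hat p'=\hat c\phi-f/\hat p$. At a point of contact we would
have $\hat p'<\hat P'$, so $\hat p>\hat P$ on $(0,1]$.

Moreover $p(0)>0$. In the bistable case this holds because $(\hat p-\hat P)'<0$
on $(0,a)$. In the monostable case the separatrix of speed $c$ issuing from $u=1$
is positive on $(0,1)$ and lies below $p$. If $p(0)=0$, it would be a front
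slower than $c_*$, which is impossible.

The curves $p_{c,\eta}$ increase continuously with $\eta$, and tend uniformly to
infinity as $\eta\to\infty$. Finally, $(\hat p^2-\hat P^2)'\ge-2(\hat c_*-\hat
c)\phi\hat P$, and integration from $u$ to $1$ shows that $p_{c,\eta}\to P$
uniformly as $\eta\to0$ and $c\to c_*$. Consequently $P$ is Lipschitz, and
$j_1,j_2\ge0$ for the pair $(P,c_*)$ as well. In particular
$(1+c_*)P\le\Phi(1)/2$, which justifies the example given after Theorem 1.

\section{Criterion for selection of the variational speed}

\subsection{Invariant regions}\label{sec:box}

In the variables $y=\Phi(u)$ and $r_\pm=\Phi(u)+2\partial_\pm u$,
Eq.~(\ref{pde}) takes the relaxation form
\begin{equation}
\partial_\pm y=\tfrac12\phi(u)(r_\pm-y),\qquad
\partial_\mp r_\pm=\tfrac12\phi(u)\big(N(u)-r_\pm\big). \label{relax}
\end{equation}
Let $I'=[b_-,b_+]\subseteq I$ with $f(b_-)\ge0\ge f(b_+)$. Then
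$N(I')\subseteq\Phi(I')$, and the box $y,r_\pm\in\Phi(I')$ is invariant in every
domain of dependence. To see this, continue $N$ and $\phi$ by constants outside
$I'$. Then $r_\pm$ relax towards values in $\Phi(I')$, and $y$ relaxes towards
$r_+$. (Boxes of this type are familiar for reaction random walks \cite{Hil}.)

Front-like data therefore give a global solution, with $u$, $u_x$ and $u_t$
bounded. Any sequence of translates $u(x_n+x,t_n+t)$ with $t_n\to\infty$ has a
subsequence that converges locally uniformly to an entire solution with values in
$I$.

For such an entire solution, integration of Eq.~(\ref{relax}) from $t=-\infty$
gives $r_\pm\le N(\sup u)$, and then $\Phi(\sup u)\le N(\sup u)$. Together with
the opposite inequality for the infimum, this says that
\begin{equation}
f(\sup u)\ge0\ge f(\inf u). \label{supinf}
\end{equation}
Thus these limits take values in $[0,1]$.

Front-like data lie in the box of some $[b_-,u_+]$, with $b_->a$, on a left half
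line. By (\ref{supinf}) the only entire solution in that box is $u\equiv1$. Hence
$u\to1$ uniformly on $x\le-2t$. In the bistable case $u\to0$ uniformly on
$x\ge2t$ for the same reason. In the monostable case $u=0$ on a set $x\ge x_0+t$.

\subsection{No entire solution is steeper than the front}\label{sec:entire}

We claim that every entire solution with values in $[0,1]$ satisfies
\begin{equation}
\mu\ge0,\quad\nu\ge0\quad\text{for the pair }(P,c_*),
\qquad\text{and hence}\qquad u_x\ge-P(u). \label{flat}
\end{equation}
Fix $c\in(0,c_*)$. For $p=p_{c,\eta}$ with $\eta$ large, $\mu,\nu\ge0$ on the
whole plane. Let $\eta_0$ be the infimum of the $\eta$ with this property. Suppose
that $\eta_0>0$, and take $p=p_{c,\eta_0}$. Then $\mu,\nu\ge0$, and $j_1,j_2$ are
bounded below by a positive constant. By Eq.~(\ref{lin}), for each $T>0$ there is
$C_T>0$ such that
\[
\mu(x,t)\ge C_T\int_0^T\nu(x+s,t-s)\,ds,\qquad
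\nu(x,t)\ge C_T\int_0^T\mu(x-s,t-s)\,ds.
\]
Substituting each inequality in the other gives
$(\mu+\nu)(x,t)\ge\frac12C_T^2\iint_{\mathcal D}(\mu+\nu)$, where $\mathcal D$ is
the square with vertices $(x,t)$, $(x\pm T,t-T)$ and $(x,t-2T)$. But
\[
\iint_{\mathcal D}\frac{\mu+\nu}{2p(u)}
=\iint_{\mathcal D}\Big(1+\frac{u_x}{p(u)}\Big)
\ge2T^2-2T\int_0^1\frac{du}{p},
\]
which is positive for large $T$. So $\mu+\nu$ has a positive lower bound on the
plane.

Equation (\ref{lin}) also gives $\partial_-\mu+C_1\mu\ge C_2(\mu+\nu)$ with
$C_1,C_2>0$, and a similar inequality for $\nu$. Therefore $\mu$ and $\nu$
separately have positive lower bounds, and $\eta_0$ can be lowered. This
contradiction shows that $\eta_0=0$. Letting $\eta\to0$ and $c\to c_*$ proves
(\ref{flat}).

\subsection{Upper bound}

The idea is that a solution moving faster than $c_*$ would develop a tail too
steep for (\ref{flat}). Put $k=\phi(0)/2$, $n=1+f'(0)/k^2\ge0$ and $m=P'(0)$. The
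linearization of Eq.~(\ref{phase}) at $u=0$ can be written
\[
[k+m(1+c_*)]\,[k-m(1-c_*)]=k^2n.
\]
Fix $c\in(c_*,1)$. Both factors are nonnegative and, if $m>0$, increase strictly
with the speed. Hence there are $\lambda>m$ and $B>0$ such that
\begin{equation}
k+\lambda(1+c)>kB,\qquad [k-\lambda(1-c)]B>kn. \label{super}
\end{equation}
(If $m=0$, which requires $f'(0)=0$, any small $\lambda>0$ will do.)

Suppose that a solution in the box of $I$ has $|u|\le\theta$ in the region $x\ge
ct$, $t_0\le t\le0$. By Eq.~(\ref{relax}), in that region
\[
\partial_-|y|\le k_+|r_-|-k_-|y|,\qquad
\partial_+|r_-|\le k_+n_+|y|-k_-|r_-|,
\]
with constants $k_\pm\to k$ and $n_+\to n$ as $\theta\to0$. This system is
cooperative, and for small $\theta$ the pair $Ce^{-\lambda(x-ct)}(1,B)$ is a
supersolution, by (\ref{super}). Only $r_-$ enters the region through the line
$x=ct$, and it is dominated there if $C$ is large. If $f'(0)<0$, then $n<1$, and
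for $n<B'<1$ and small $\lambda_0>0$ we may add the supersolution
$Ce^{-\lambda_0(t-t_0)}(1,B')$, which dominates the data at $t_0$. Thus, with $C$
independent of $t_0$,
\begin{equation}
|u(x,0)|\le Ce^{-\lambda x}+Ce^{\lambda_0t_0}\qquad(x\ge0) \label{tail}
\end{equation}
if $f'(0)<0$. Whatever the sign of $f'(0)$, the bound holds without its last term
if the data at $t_0$ vanish for $x\ge ct_0$.

Now take front-like data, and let $X(t)=\sup\{x:|u(x,t)|\ge\theta\}$. By
Sec.~\ref{sec:box}, $X$ is locally bounded above and upper semicontinuous for
$t\ge t_1$, where $t_1=0$ in the monostable case. Suppose that $X(t)-ct$ is
unbounded above. As in Refs.~\cite{Ris,GJ}, we look at record times: choose
$t_n\to\infty$ such that $X(t_n)-ct_n$ is the maximum over $[t_1,t_n]$ and tends
to infinity.

For large $n$, the translates $u(X(t_n)+x,t_n+t)$ satisfy (\ref{tail}) with
$t_0=t_1-t_n$; in the monostable case the last term is absent. A limit is an
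entire solution with $u(0,0)=\theta$ and $u(x,0)\le Ce^{-\lambda x}$ for $x\ge0$.
By (\ref{flat}), however, $u(x,0)$ lies above a translate of $U$ for $x\ge0$, and
$U(x)=e^{-(m+o(1))x}$. Since $\lambda>m$, this is a contradiction. So $X(t)-ct$
is bounded above. As $c>c_*$ and small $\theta$ are arbitrary, the first limit in
Theorem 1(a) follows.

\subsection{Lower bound}

The substitution $u(x,t)\mapsto1-u(-x,t)$ preserves the form of Eq.~(\ref{pde}),
the condition (\ref{crit}), the boxes and the inequality $u_x\ge-P(u)$. It
changes $c_*$ into $-c_*$, and it moves the stable state $u=1$ to the leading
edge. For a stable leading state the preceding argument did not use the sign of
the speed. It therefore applies, and gives the second limit in Theorem 1(a).

\subsection{Steep data}

To prove Theorem 1(b), continue $f$ and $P$ by zero, and $\phi$ by constants,
outside $[0,1]$. The modified equation has global solutions, and Eq.~(\ref{lin})
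holds for $(P,c_*)$ with bounded $j_1,j_2\ge0$. Condition (\ref{steep}) says that
$\mu,\nu\le0$ initially, so this holds for all time. In particular
$\partial_+u\le0\le\partial_-u$, and
\[
u_0(x+t)\le u(x,t)\le u_0(x-t).
\]
Hence $0\le u\le1$, and $u$ solves the original equation. For $p_{c,\eta}$ with
$\eta$ large we have $\mu,\nu\ge0$ initially, and so for all time. This bounds the
derivatives of $u$.

Since $u_x\le-P(u)$, the equation $u(X(t),t)=1/2$ defines $X(t)$. Any limit of
$u(X(t_n)+x,t_n+t)$ with $t_n\to\infty$ has $\mu,\nu\le0$ for $(P,c_*)$. By
(\ref{flat}) it has $\mu=\nu=0$, so it equals $U(x-c_*t)$. Monotonicity in $x$
makes the convergence uniform. Finally $X(t+s)-X(t)\to c_*s$ locally uniformly in
$s$, which gives $X(t)/t\to c_*$.

\section{A faster front}\label{sec:fast}

We now prove Theorem 2. With $\gamma=(1-c^2)^{-1/2}$, $\xi=\gamma(x-ct)$,
$\tau=\gamma(t-cx)$ and $\psi=\gamma\phi$, Eq.~(\ref{pde}) becomes
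\begin{equation}
u_{\tau\tau}-u_{\xi\xi}+\psi(u)(u_\tau-cu_\xi)=f(u). \label{boost}
\end{equation}
Fix $c_0\in(0,1)$. We shall find $f$ and $\psi$ such that Eq.~(\ref{boost}) has a
stationary monotone front for $c=c_0$, and a $\tau$-periodic front for some
$c\in(c_0,1)$. This is enough. Taking $\phi=\psi/\gamma$ with the latter $c$, the
stationary front gives a travelling front of Eq.~(\ref{pde}) with
$c_*/\sqrt{1-c_*^2}=c_0\gamma<c\gamma$, so that $c_*<c$.

The front consists of two almost undamped halves, each with a mode of frequency
one. They are joined by a thin layer that carries nearly all the damping and sits
at the node of the mode. The mode then suffers almost no linear damping. Through
its second harmonic, it can gain energy from the layer.

\subsection{The profile}

Let $m\in(2,3)$. Let $q\ge0$ be smooth on $[0,\infty)$, equal to $0$ near the
origin and to $m$ for large $\xi$, with $q'>0$ on the interval in between. Put
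$p=\exp(-\int_0^\xi q)$ and $V=p''/p=q^2-q'$. Let $e$ and $h$ be decaying
solutions of
\[
-e''+Ve=e,\qquad -h''+Vh=4h.
\]
We call $q$ \emph{tuned} if $e(0)=0$ and $h(0)\ne0$, and we then normalize
$e'(0)=h(0)=1$. Define $\beta=-Y'(0)$, where $Y$ is the decaying solution of
\begin{equation}
-Y''+VY-4Y=\frac{V'e^2}{4p},\qquad Y(0)=0. \label{Y}
\end{equation}
Appendix~\ref{app:beta} provides two tuned functions $q_\pm$, with limits $m_\pm$,
such that $\beta_->\beta_+>0$. We may therefore choose $\rho_->\rho_+>0$ with
\[
\frac{\beta_-+1/4}{\beta_++1/4}<\frac{\rho_-}{\rho_+}<\frac{\beta_-}{\beta_+}.
\]
Equivalently,
\begin{equation}
0<\Delta<\frac D4,\qquad\text{where}\quad
\Delta=\frac{\beta_-}{\rho_-}-\frac{\beta_+}{\rho_+},\quad
D=\frac1{\rho_+}-\frac1{\rho_-}. \label{window}
\end{equation}

From now on $p$ denotes a function on the whole line. For $\pm\xi\ge\delta$ it is
$\rho_\pm\exp(-\int_0^{|\xi|}q_\pm)$. In the layer $|\xi|\le\delta$ it is
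$\Pi(\xi/\delta)$, where $\Pi$ is a fixed smooth nonincreasing function, equal to
$\rho_\pm$ near $\pm1$, with $\int_{-1}^1\Pi=\rho_++\rho_-$. We scale $\rho_\pm$
by a common factor so that $\int p=1$, and put $U=\int_\xi^\infty p$.

Define $Q$ by $Q(U)=p$. It equals $m_+u$ near $u=0$ and $m_-(1-u)$ near $u=1$,
and we extend it by these formulas. Let $J=U([-\delta,\delta])$. Put
$\psi_0=Q'/c_0\ge0$ on $J$ and $\psi_0=0$ elsewhere, and for small
$\epsilon\ge0$ set
\begin{equation}
\psi=\psi_0+\epsilon,\qquad f=Q\,(c_0\psi-Q')=f_0+c_0\epsilon Q. \label{design}
\end{equation}
Then $U$ solves Eq.~(\ref{boost}) with $c=c_0$. The function $f_0$ does not depend
on $\delta$, and vanishes on a fixed neighbourhood of $J$. Since
$f(U)=p\,(c_0\epsilon\mp q_\pm)$ for $\pm\xi>0$, and $\int_0^1f=c_0\int_0^1\psi
Q>0$, the functions $f$ and $\psi$ have the properties stated in Theorem 2
whenever $\epsilon>0$.

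For $\pm\xi>0$ define
\[
V=V_\pm(|\xi|),\quad e=\pm e_\pm(|\xi|),\quad h=h_\pm(|\xi|),\quad
Y=\pm Y_\pm(|\xi|)/\rho_\pm .
\]
Then $f_0'(U)=-V$ and $f_0''(U)=V'/p$. The function $e$ is smooth, with $e(0)=0$
and $e'(0)=1$. The function $Y$ solves Eq.~(\ref{Y}) on each half line, and
$Y'(0+)-Y'(0-)=\Delta$. With $b=\psi_0(U)$ we have $c_0b=-p'/p$ in the layer, so
\begin{equation}
\int bp\,d\xi=\frac{\rho_--\rho_+}{c_0}=:M,\qquad
\int\frac{c_0b}{p}\,d\xi=D. \label{MD}
\end{equation}

\subsection{Two identities}

Let $g(u)$ equal $1/Q$ on $J$ and be constant on each side of $J$. It satisfies
$g'=-c_0\psi_0g/Q$, so it is the optimal trial function of Ref.~\cite{BD} for the
damping $\psi_0$. For a solution of Eq.~(\ref{boost}) put $Z=u_\tau$ and
$W=u_\xi+Q(u)$. Then
\[
W_\tau=Z_\xi+Q'Z,\qquad Z_\tau+\psi Z=W_\xi+(c\psi-Q')W-(c-c_0)\psi Q.
\]
Multiplying by $gW$ and $gZ$ and adding, we obtain
\begin{align}
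\partial_\tau\big[\tfrac12g(W^2+Z^2)\big]-\partial_\xi(gWZ)
={}&g\psi_0Z\Big[\frac{c_0}{2Q}(W^2-Z^2)-Z+(c-c_0)W\Big]\nonumber\\
&+\epsilon gZ(cW-Z)-(c-c_0)g\psi QZ. \label{energy}
\end{align}
Multiplying Eq.~(\ref{boost}) by $gu_\xi$, we obtain
\begin{equation}
\partial_\tau(gZu_\xi)-\partial_\xi\big[\tfrac12g(Z^2+u_\xi^2-Q^2)\big]
=gu_\xi\Big[\frac{c_0\psi_0}{2Q}(W^2-Z^2)+\psi\big((c-c_0)u_\xi-Z\big)
+c_0\epsilon W\Big]. \label{momentum}
\end{equation}

\subsection{Periodic solutions on an interval}

Let $A>0$ be small. We take $\delta=A^{3/2}$ and let the parameters vary in the
box
\begin{equation}
0\le c-c_0\le KA^2,\qquad|\omega-1|\le A^{5/4},\qquad0\le\epsilon\le KA^2.
\label{box}
\end{equation}
The constant $K$ is fixed below. Error terms refer to $A\to0$ with $K$ fixed, and
are uniform on the box. We look for $u=U+v$ of period $2\pi$ in
$\vartheta=\omega\tau$. A subscript $k$ denotes the coefficient of
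$e^{ik\vartheta}$, and $\|\cdot\|_n$ is the $H^n$ norm in $\vartheta$.

Fix $L$ so that $Q$ is linear on neighbourhoods of $(-\infty,U(L)]$ and
$[U(-L),\infty)$. For $\pm\xi\ge L$ the equation is linear. The modes of $u$ on
the right, and of $u-1$ on the left, should be multiples of
$\exp(-\kappa_k^\pm|\xi|)$, where
\[
\kappa_k^\pm=\pm\tfrac12c\epsilon+\big[m_\pm^2\mp c_0\epsilon m_\pm
+\tfrac14c^2\epsilon^2-k^2\omega^2+i\epsilon k\omega\big]^{1/2}.
\]
We take the principal root, and denote the limit $\epsilon\downarrow0$ by
$\kappa_k^\pm(0)$. One has $\operatorname{Re}\kappa_k^\pm\ge(1-c)\epsilon/2$ and
$\kappa_0^\pm=m_\pm+O(A^4)$. Because $2<m_\pm<3$, one also has
$\kappa_k^\pm=\kappa_k^\pm(0)+O(\epsilon)$ uniformly in $k$.

We impose the corresponding boundary conditions at $\xi=\pm L$, except for the
modes $k=0,\pm1$ at $\xi=L$. For these modes we prescribe instead $v_0(-L)=0$ and
$v_{\pm1}(-L)=Ae(-L)/2$. It will then remain to annul the mismatches
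\[
\Lambda_k=u_k'(L)+\kappa_k^+u_k(L),\qquad k=0,1.
\]

Let $\Psi'=\psi$, $\Psi_0'=\psi_0$, $w=v_\xi+c[\Psi(u)-\Psi(U)]$ and
$R=\Psi_0(u)-\Psi_0(U)-bv$. Equation (\ref{boost}) is equivalent to
\begin{equation}
v_\xi=w-c_0bv-F_2,\qquad
w_\xi=v_{\tau\tau}+bv_\tau+Vv+\partial_\tau F_1-F_0, \label{system}
\end{equation}
with
\[
F_0=f(u)-f(U)+Vv-(c-c_0)\psi(U)p,\qquad F_1=R+\epsilon v,\qquad
F_2=cF_1+(c-c_0)bv.
\]
We write the boundary conditions as
\begin{equation}
(w_k-\kappa_k^-(0)v_k)(-L)=B_k^-;\qquad
(w_k+\kappa_k^+(0)v_k)(L)=B_k^+\quad(|k|\ge2);\qquad
v_k(-L)=B_k^+\quad(|k|\le1). \label{bc}
\end{equation}
Apart from the prescribed values $B^+_{\pm1}$, the $B_k^\pm$ are multiples
$O(\epsilon)$ of $v_k(\pm L)$, plus a constant $O(A^4)$ in $B_0^-$.
Appendix~\ref{app:lin} shows that, for given $F_j$ and $B^\pm$, the linear problem
(\ref{system}), (\ref{bc}) has a unique solution. It depends continuously on
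$\omega$ and satisfies
\begin{equation}
\sup_\xi\big(\|v\|_3+\|w\|_2\big)\le
C\Big(\sum_j\int_{-L}^L\|F_j\|_3\,d\xi+\|B^+\|_3+\|B^-\|_3\Big), \label{est}
\end{equation}
with $C$ independent of $\delta$ and $\omega$.

For a fixed mode without sources in the layer, $(v_k/p)'=w_k/p$ there. So, up to
errors $O(\delta)$, the layer imposes the conditions
\begin{equation}
v_k=\zeta p\ \text{ in the layer},\qquad
v_k'(0+)-v_k'(0-)=ik\omega M\zeta, \label{jump}
\end{equation}
for some constant $\zeta$. At $k\omega=1$ the function $e$ satisfies them with
$\zeta=0$. Let $v^{(1)}$ be the solution of the linear problem whose only nonzero
data are $B^+_{\pm1}$. Then
\[
v^{(1)}=Ae\cos\vartheta+O(A^{9/4}),\qquad
w^{(1)}=Ae'\cos\vartheta+O(A^{9/4}).
\]

Consider continuous real $v$ in the ball $\sup_\xi\|v-v^{(1)}\|_3\le K_1A^2$. For
$|\xi|\ge2\delta$ we have $|v|\le C(A|\xi|+A^2)$, so $u\notin J$ and $R=0$. For
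$|\xi|\le2\delta$ we have $\|v\|_3=O(A^2)$. Since $\Psi_0$ is a fixed smooth
function of $(u-U(0))/\delta$, it follows that $\|R\|_3\le C\|v\|_3^2/\delta^2$
there. Thus $R$ contributes $O(A^4/\delta)=O(A^{5/2})$ to the right side of
(\ref{est}), with Lipschitz constant $O(A^2/\delta)=O(A^{1/2})$.

The terms containing $\epsilon$ or $(c-c_0)v$ contribute $O(A^3)$, with Lipschitz
constant $O(A^2)$; here we use that $Q-c_0\Psi_0$ is a fixed smooth function. The
remainder of $f_0$ is quadratic, with Lipschitz constant $O(A)$. Altogether, up
to $O(A^{5/2})$ in the norm of (\ref{est}), the only source for $v-v^{(1)}$ is
\begin{equation}
F_0=\tfrac14A^2f_0''(U)e^2(1+\cos2\vartheta)-(c-c_0)bp. \label{source}
\end{equation}
For $K_1$ large and $A$ small we therefore have a contraction of the ball. Its
fixed point is a $C^2$ solution on $[-L,L]$ that depends continuously on
$(c,\omega,\epsilon)$. The modes of $v-v^{(1)}$ other than $k=0,\pm2$ are
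together $O(A^{5/2})$.

By (\ref{source}) and (\ref{jump}), the second harmonic is, to leading order,
$A^2\operatorname{Re}[(Y+\zeta\rho_\pm h)e^{2i\vartheta}]$ on $\pm\xi>0$. Here
$\Delta+S\zeta=2iM\zeta$, and $S=\rho_+h'(0+)-\rho_-h'(0-)$ is real. Put
$z=2i\zeta=\Delta/(M+iS/2)$. Then $z\neq0$ and
$\operatorname{Re}z=M|z|^2/\Delta$. Near the layer $Q-c_0\Psi_0$ is constant, so
$W=w+O(A^2)$. Hence, for $|\xi|\le2\delta$,
\begin{equation}
W=A\cos\vartheta+O(A^2),\qquad
Z=A^2p\operatorname{Re}(ze^{2i\vartheta})+O(A^{9/4}). \label{layer}
\end{equation}
In the same range $Q(u)-p$, $g(u)-1/p$ and $\int|\psi_0(u)-b|\,d\xi$ are
$O(A^{1/2})$. For $|\xi|\ge2\delta$ we have $\psi_0(u)=0$ and
\[
W=A\big(e'+Q'(U)e\big)\cos\vartheta+O(A^2),\qquad Z=-Ae\sin\vartheta+O(A^2).
\]

\subsection{Matching}

Let $g_0=1/\rho_\pm$ for $\pm\xi>0$, and put
\[
E=\int_{\mathbb R}g_0e^2\,d\xi,\qquad \Gamma=\Lambda_1\overline{u_1(L)}.
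\]
Here $u_1(L)=Ae(L)/2+O(A^{9/4})\ne0$ is the first Fourier coefficient. We show
that
\begin{align}
p(L)\Lambda_0/\rho_+&=M(c-c_0)-\tfrac14DA^2+o(A^2),\label{m1}\\
2\operatorname{Re}\Gamma/\rho_+&=-EA^2(\omega-1)+O(A^{7/2}),\label{m2}\\
2\omega\operatorname{Im}\Gamma/\rho_+&=\tfrac12E\epsilon A^2-GA^4+o(A^4),
\label{m3}
\end{align}
with a constant $G>0$.

For Eq.~(\ref{m2}), note that $\Lambda_1$ differs by $O(A^{5/2})$ from the
mismatch of the linear problem with $\epsilon=0$ and the conditions (\ref{jump}).
Let $\frac12A\,y(\xi,\omega)$ be the first mode of that problem, so that $y=e$ at
$\omega=1$. On each half line, $\dot y=\partial_\omega y|_{\omega=1}$ satisfies
$(e'\dot y-e\dot y')'=2e^2$. By (\ref{jump}), $g_0(e'\dot y-e\dot y')$ is
continuous at $\xi=0$. Also $\partial_\omega\kappa_1^\pm(0)=-1/\kappa_1^\pm(0)$ at
$\omega=1$, which supplies the integrals of $2e^2$ over $|\xi|>L$. Integration
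gives
\[
e(L)\,\partial_\omega\big(y'+\kappa_1^+(0)y\big)(L)=-2\rho_+E\qquad(\omega=1),
\]
and Eq.~(\ref{m2}) follows. In particular $\Lambda_1=O(A^{9/4})$.

For Eq.~(\ref{m1}), average Eq.~(\ref{momentum}) over $\vartheta$ and integrate
over $[-L,L]$. We denote the average by $\langle\cdot\rangle$. Since $\langle
g\psi u_\xi Z\rangle=\langle g\psi WZ\rangle$, this term contributes $O(A^3)$. By
(\ref{layer}) and (\ref{MD}), the right side gives
$M(c-c_0)-\frac14DA^2+o(A^2)$. At $\xi=L$,
\[
\langle Z^2+u_\xi^2-Q^2\rangle
=\sum_k\big[(k^2\omega^2-m_+^2)|u_k|^2+|u_k'|^2\big]=-2p(L)\Lambda_0+o(A^2).
\]
Indeed, the terms $k=\pm1$ are $O(\epsilon A^2+A|\Lambda_1|)$, those with
$|k|\ge2$ sum to $O(A^4)$, and $\Lambda_0=O(A^2)$. At $\xi=-L$ the same expression
is $o(A^2)$. This proves Eq.~(\ref{m1}).

For Eq.~(\ref{m3}), treat Eq.~(\ref{energy}) in the same way. Its last term has
zero average. The term in $\epsilon$ gives $-\frac12\epsilon
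A^2\int_{-L}^Lg_0e^2+o(A^4)$. By (\ref{layer}) and (\ref{MD}), the term in
$\psi_0$ gives $GA^4+o(A^4)$, where
\begin{equation}
G=\frac D8\operatorname{Re}z-\frac M2|z|^2
=\frac{M|z|^2}{2\Delta}\Big(\frac D4-\Delta\Big). \label{gain}
\end{equation}
This is positive by (\ref{window}). At $\xi=L$,
\[
\langle WZ\rangle=2\omega\operatorname{Im}\Gamma
-\sum_kk\omega\operatorname{Im}\kappa_k^+\,|u_k|^2.
\]
The modes $|k|\ge3$ contribute $O(A^5)$ to the sum, and $|k|=2$ contribute
$O(\epsilon A^4)$. As
$\operatorname{Im}\kappa_1^+=\epsilon(1+o(1))/(2\kappa_1^+(0))$, the modes $|k|=1$
contribute $\frac12\epsilon A^2\int_L^\infty e^2+o(A^4)$. The end $\xi=-L$ gives
the other tail of $E$ in the same way. This proves Eq.~(\ref{m3}).

Now fix $K>\max(D/4M,\,2G/E)$ and take $A$ small. The three quantities
(\ref{m1})--(\ref{m3}) are continuous on the box (\ref{box}). Each has strictly
opposite signs on the corresponding pair of faces, namely those in $c$, $\omega$
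and $\epsilon$ respectively. By the Poincar\'e--Miranda theorem they have a common
zero. It lies in the interior, so $\epsilon>0$, and by Eq.~(\ref{m1})
\[
c=c_0+\frac{c_0A^2}{4\rho_+\rho_-}+o(A^2)>c_0.
\]
At this point $\Lambda_0=\Lambda_1=0$, and we continue the solution to $|\xi|>L$
by the modes $\exp(-\kappa_k^\pm|\xi|)$. The continuation stays in the range
where the equation is linear, because $\sum_k|u_k(L)|=U(L)+O(A)$, and similarly at
$-L$. It converges exponentially to $0$ and $1$, with its first derivatives,
because $\operatorname{Re}\kappa_k^\pm\ge(1-c)\epsilon/2>0$. In the original
variables the period is $T=2\pi\gamma/\omega$. This proves Theorem 2.

\section{Applications}

\subsection{Linear marginal stability restored by the damping}

For $f=u(1-u)(1+su)$ the parabolic front is pushed when $s>2$. With $\phi=1+su$,
however, Ref.~\cite{BD} found that the hyperbolic front has the linear speed
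$c_*=2/\sqrt5$. In this case $N'=5+(s-8)u$, so (\ref{crit}) holds on $[0,1]$
exactly when $s\ge3$. For all these values, Theorem 1 shows that the linear speed
is the one observed in the initial value problem.

\subsection{Transport memory}

For $\phi=s-f'$, with $f\in C^2$, the criterion becomes
\[
\phi^3+4\phi f'+4ff''\ge0.
\]
It holds for any given $f$ when $s$ is large. For $f=u(1-u)$ and $s=2$ the left
side is $5-2u+4u^2+8u^3$, which is positive on $[0,1]$. Front-like data then
spread at the speed $2/\sqrt5$.

\subsection{Bistable fronts with arbitrary damping}

The criterion does not limit how much $\phi$ may vary. Take any positive $\phi$,
let $\sigma=\Phi(u)/\Phi(1)$, and put
\[
f=\kappa\,\Phi(1)\,\phi(u)\,\sigma(1-\sigma)(\sigma-\sigma_0),\qquad
0<\sigma_0<\tfrac12,\quad\kappa>0.
\]
Then (\ref{crit}) holds on $[0,1]$ if $4\kappa(1-\sigma_0)\le1$. In the variable
$\sigma$, Eq.~(\ref{phase}) is that of the cubic parabolic front. The selected
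speed is therefore given by $c_*^2/(1-c_*^2)=\kappa(1-2\sigma_0)^2/2$.

\section{Conclusion}

Under the condition $\phi+4(f/\phi)'\ge0$, the variational speed (\ref{var}) is
the spreading speed of all front-like data, and steep data converge to the front.
The bounds of Ref.~\cite{BD}, and their criterion for linear marginal stability,
then apply to the initial value problem. For general positive $\phi$, even a
bistable equation can have fronts of two different speeds. The travelling front,
although spectrally stable \cite{LMPS2}, is then not globally attracting.

We do not claim that (\ref{crit}) is necessary for selection, and for constant
$\phi$ it is not \cite{GJ}. Convergence in shape has been proved here only for
steep data. The periodic front of Theorem 2 has small amplitude and is only
slightly faster than $c_*$, and we have not determined its stability. It remains
open whether such fronts can be stable, and whether they occur for monostable
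reactions.

\appendix
\section{The coefficient $\beta$}\label{app:beta}

We work on the half line. Write $e=p\chi_1$ and $h=p\chi_2$. Then
$\chi_k''-2q\chi_k'+k^2\chi_k=0$, and for large $\xi$ the function $\chi_k$ is a
multiple of $e^{\sigma_k\xi}$, with $\sigma_k=m-\sqrt{m^2-k^2}$. Green's identity
applied to Eq.~(\ref{Y}), followed by an integration by parts using
$V'=2qq'-q''$, gives
\begin{equation}
\beta=-\frac1{4\chi_2(0)}\int_0^\infty V'p^2\chi_1^2\chi_2\,d\xi
=-\frac1{4\chi_2(0)}\int_0^\infty q'p^2(\chi_1^2\chi_2)'\,d\xi. \label{beta}
\end{equation}
Let $q$ rise from $0$ to $m$ on a short interval that starts at $\xi=\ell$. To the
left of this interval $\chi_1$ is a sinusoid, and we choose $\ell$ so that its
nearest zero is at the origin. Then $\chi_1=\sin\xi$ on $[0,\ell]$.

Now shrink the interval to a point. The coefficient $q$ stays bounded, so the
$\chi_k$ converge locally in $C^1$, while $q'$ tends to a point mass $m$ at
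$\ell$. In the limit $\cot\ell=\sigma_1$, so that
$\sin^2\ell=1/(1+\sigma_1^2)=1/(2m\sigma_1)$, and
\[
\frac{\chi_2(0)}{\chi_2(\ell)}=\cos2\ell-\frac{\sigma_2}2\sin2\ell
=-\frac{2m-2\sigma_1+\sigma_2}{2m}\ne0.
\]
Thus $q$ is tuned when the interval is short, and by (\ref{beta}) $\beta$ tends to
\[
\beta(m)=\frac{m(2\sigma_1+\sigma_2)}{4\sigma_1(2m-2\sigma_1+\sigma_2)}>0.
\]
This function is analytic for $m>2$. It tends to $\sqrt3/2$ as $m\to2$ and to
$3/4$ as $m\to\infty$, so it is not constant on $(2,3)$. We choose $m_\pm\in(2,3)$
with $\beta(m_-)>\beta(m_+)$, and take both intervals short enough.

\section{The linear estimate}\label{app:lin}

The integral $\int_{-L}^L(b+|V|)\,d\xi$ is bounded independently of $\delta$. For
$|k|\le1$, the problem (\ref{system}), (\ref{bc}) is an initial value problem from
$\xi=-L$, and Gronwall's inequality gives the required bound.

For $|k|\ge2$ put $\Omega=k\omega$, $y=v_k$ and $\tilde w=w_k/(i\Omega)$. The
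homogeneous system is
\[
y'=i\Omega\tilde w-c_0by,\qquad \tilde w'=i\Omega y+by+\frac V{i\Omega}y,
\]
and the sources are $-F_{2,k}$ and $F_{1,k}-F_{0,k}/(i\Omega)$. The terms
proportional to $\Omega$ are skew-Hermitian. The fundamental matrix and its
inverse are therefore bounded uniformly in $k$, $\omega$ and $\delta$.

Take the solution with $y(-L)=1$ and $\tilde w(-L)=\kappa_k^-(0)/(i\Omega)$. It
remains to bound below its mismatch $d_k=(\tilde w+\kappa_k^+(0)y/(i\Omega))(L)$.
With $\mathcal B=\exp(c_0\int_{-L}^\xi b)$ one has
\[
\big(\mathcal B\operatorname{Re}\bar y\tilde w\big)'=\mathcal B\,b|y|^2.
\]
For $|k|\ge3$, the numbers $\kappa_k^\pm(0)/(i\Omega)$ are positive and bounded
away from zero. For $|k|=2$ they are imaginary. In that case $|y|$ is bounded
below in the layer, because $h(0)\ne0$ and $y/p$ is nearly constant there, while
$\int b=c_0^{-1}\ln(\rho_-/\rho_+)>0$. In both cases
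\[
\operatorname{Re}\big(\bar y(L)d_k\big)\ge\operatorname{Re}(\bar y\tilde w)(L)
\ge\text{const}>0,
\]
so $|d_k|$ is bounded below uniformly.

Variation of constants now expresses $(y,\tilde w)$ through kernels that are
bounded uniformly in $k$, $\omega$ and $\delta$. Parseval's identity and
Minkowski's inequality give (\ref{est}). Continuity in $\xi$ and in $\omega$
follows by dominated convergence.

\end{document}
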